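\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\greg}{\mathfrak{g}^{\mathrm{reg}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Dorey's 2d/4d correspondence via linearized wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

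\begin{abstract}
In 1998 Dorey conjectured that the $\CP^{N-1}$ sigma model with twisted masses has the same BPS spectrum as four-dimensional $SU(N)$ gauge theory with $N$ flavours at the root of the baryonic Higgs branch. In this article the conjecture is studied in its wall-crossing formulation. There the first spectrum is encoded in the total Stokes matrix of a hypergeometric equation, and the second in the Donaldson--Thomas transformation of a quiver. We prove for every $N$ that the Stokes matrix is the linearization of the Donaldson--Thomas transformation at the locus where $N$ quarks are massless. This expresses each two-dimensional BPS index as an explicit finite sum of four-dimensional ones. We also show that the conjectured one-to-one form of the correspondence is false: for $N=3$ there is a stable hypermultiplet with no two-dimensional partner.
\end{abstract}

\maketitle
\tableofcontents

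\section{Introduction}

\subsection{Background}

The $\mathcal N=(2,2)$ sigma model with target $\CP^{N-1}$ depends on {\em twisted masses} $w_1,\dots,w_N$ and on a coupling $x\in\IC^*$ \cite{HH}. Put $R(\sigma)=\prod_{k=1}^N(w_k-\sigma)$. The vacua of the model are the roots $\sigma_1,\dots,\sigma_N$ of $R(\sigma)=x$, and its BPS states are kinks joining two vacua and particles living in one vacuum. These states are counted by the Stokes phenomenon, as $\hbar\to0$, of the equivariant quantum differential equation, or {\em GKZ equation},
\begin{equation}\label{eq:GKZ}
\prod_{k=1}^N\Bigl(w_k-\hbar x\frac{d}{dx}\Bigr)\psi=x\,\psi ;
\end{equation}
see \cite{CV,Giv,GMN}.

On the other hand, four-dimensional $\mathcal N=2$ gauge theory with group $SU(N)$ and $N$ flavours has the Seiberg--Witten curve $t^2-P(\sigma)t+xR(\sigma)=0$. At the {\em root of the baryonic Higgs branch} $P=R+x$, the curve splits into two components which meet at the points $\sigma_j$, and $N$ quarks $e_1,\dots,e_N$ are massless. The BPS states of this theory are counted by the Donaldson--Thomas (DT) invariants of a quiver \cite{ACCERV}, and they obey the wall-crossing formula of Kontsevich and Soibelman \cite{KS}.

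Dorey \cite{Dor} showed that the central charges of the two theories agree, and conjectured that their BPS spectra agree as well. In the formulation of \cite[footnote 1]{DP}, each massive four-dimensional multiplet should correspond to a single two-dimensional multiplet of the same mass. Semiclassical states were compared in \cite{Dor,DHT}, and a physical explanation by vortex strings was given in \cite{HT,SY}. For $N=2$ the two-dimensional spectrum is completely known; see \cite{Dor}, \cite[\S8.2]{GMN}, and the computation of the total Stokes matrix in \cite[\S6]{FIMS}. For $N\ge3$, particular families of kinks and their walls were studied in \cite{LY,BSY1,BSY2}. The closest earlier test of the conjecture is due to Dorey and Petunin \cite{DP}. They assumed that the spectra agree at strong coupling, followed the states attached to two neighbouring vacua through the walls, and recovered the semiclassical towers. To our knowledge, no relation valid for all charges was known for any $N\ge3$.

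The aim of this paper is to determine the exact relation between the two spectra for all $N$.

\subsection{Main result: Stokes matrices as linearized DT transformations}

The four-dimensional charge lattice has the form $\Gamma=\Gamma_0\oplus\bigoplus_j\IZ e_j$, where $\Gamma_0$ has rank $2N-2$. A class $\eta\in\Gamma_0$ has a magnetic charge $m(\eta)\in\IZ^N$. All of its lifts $\eta+k\cdot e=\eta+\sum_jk_je_j$ have the same central charge $Z(\eta)$, and we write $\Omega(\eta+k\cdot e)$ for their DT invariants.

Let $\ve_1,\dots,\ve_N$ be the standard basis of $\IZ^N$. In two dimensions there is a kink index $\mu(\eta)$ when $m(\eta)=\ve_i-\ve_j$ with $i\ne j$, and a particle index $\omega_i(\eta)$ for each vacuum $i$ when $m(\eta)=0$. The definitions are given in Sections \ref{sec:2d} and \ref{sec:4d}. They apply directly on the set $\mathcal H$ of central charges which send the massive nodes of the quiver to the upper half-plane.

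\begin{thm}[Theorem \ref{thm:main}, Corollaries \ref{cor:indices} and \ref{cor:cont}]\label{thm:intro}
Let $N\ge2$. There is an explicit homomorphism of graded Lie algebras which maps the massive part of the DT transformation of the gauge theory to the total Stokes matrix of \eqref{eq:GKZ}. For generic $Z\in\mathcal H$ it gives
\begin{align}
\mu(\eta)&=\sg(\eta)\sum_{k\in\IZ^N}(-1)^{k_i+k_j}\,k_i\,\Omega(\eta+k\cdot e)
&&\text{if } m(\eta)=\ve_i-\ve_j\ne0,\label{eq:mu}\\
\omega_i(\eta)&=-\sum_{k\in\IZ^N}k_i\,\Omega(\eta+k\cdot e)
&&\text{if } m(\eta)=0.\label{eq:omega}
\end{align}
The sums are finite, and $\sg(\eta)=\pm1$ is the quadratic refinement. The correspondence persists along every path on which the four-dimensional spectrum can be continued by wall-crossing.
\end{thm}

In particular the four-dimensional spectrum determines the two-dimensional one, and every two-dimensional state has a four-dimensional partner of the same central charge.

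\subsection{Failure of the one-to-one correspondence}

The homomorphism of Theorem \ref{thm:intro} annihilates every class whose magnetic charge is neither zero nor of the form $\ve_i-\ve_j$. Our second result shows that such classes are populated.

\begin{thm}[Theorem \ref{thm:counter}]\label{thm:intro2}
For $N=3$ there is a non-empty open set of parameters $(w,x)$ on which the gauge theory has a BPS hypermultiplet of magnetic charge $(-1,2,-1)$. At a generic point of this set, no two-dimensional BPS state has the same mass.
\end{thm}

\subsection{Physical perspective and scope}

Near the locus where the quarks are massless, the wall-crossing transformations act on $N$ pairs of conjugate variables and fix the origin. Their Hamiltonians begin with quadratic terms, which form a loop algebra of $\mathfrak{gl}_N$. The sigma model sees exactly these terms, while the state of Theorem \ref{thm:intro2} is quartic. The idea of extracting the data of a vortex defect from a four-dimensional wall-crossing operator at a massless hypermultiplet appears, for Schur indices, in the work of C\'ordova, Gaiotto and Shao \cite{CGS}.

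Our theorems concern the two spectra as defined by Stokes data and by the BPS quiver at weak coupling, and by wall-crossing elsewhere. These definitions are the physical input, and we do not derive them from quantum field theory. On $\mathcal H$, which contains the example of Theorem \ref{thm:intro2}, nothing else is assumed. We do not prove that the four-dimensional spectrum can be continued along every path leaving $\mathcal H$, and we do not treat the extension to more than $N$ flavours proposed in \cite{DHT}.

\subsection{Plan of the paper}

In Section \ref{sec:2d} we compute the total Stokes matrix of \eqref{eq:GKZ}. In Section \ref{sec:4d} we introduce the BPS quiver and compute its DT transformation. In Section \ref{sec:lin} we construct the linearization and prove Theorem \ref{thm:intro}. In Section \ref{sec:counter} we prove Theorem \ref{thm:intro2}. Appendix \ref{app:asymp} contains the asymptotic analysis, and Appendix \ref{app:mut} compares our quiver with the usual one.

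\section{GKZ equation and the two-dimensional spectrum}\label{sec:2d}

In this section we work at a {\em weak coupling point}. This means that $w_1<\dots<w_N$ are real and $\log x=\log r+\ii\vartheta$, where $0<\vartheta<\pi$ and $r>0$ is sufficiently small in terms of $w$ and $\vartheta$.

\subsection{Vacua and central charges}

Let $\sigma_j(x)$ be the root of $R(\sigma)=x$ with $\sigma_j(0)=w_j$. The value of the twisted superpotential in this vacuum is
\begin{equation}\label{eq:W}
W_j=w_j\log x+\sum_{k\ne j}(w_k-w_j)\bigl(\log(w_k-w_j)-1\bigr)+\int_0^x\bigl(\sigma_j(x')-w_j\bigr)\frac{dx'}{x'},
\end{equation}
where we take $\arg(w_k-w_j)\in\{0,\pi\}$. Put
\[
\Delta_l=w_{l+1}-w_l,\qquad n_l=\Bigl\lfloor\frac{l-1}2\Bigr\rfloor,\qquad
t_l=\pi l-\vartheta-2\pi n_l .
\]
Thus $t_l=\pi-\vartheta$ for odd $l$, and $t_l=2\pi-\vartheta$ for even $l$. From \eqref{eq:W} we get, as $r\to0$,
\begin{equation}\label{eq:dW}
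\Re(W_l-W_{l+1})=\Delta_l\log\frac1r+O(1),\qquad
\Im(W_l-W_{l+1})=\Delta_l(\pi l-\vartheta)+O(r).
\end{equation}

\begin{defi}
Let $\Gamma_0$ be the lattice with basis $a_l,b_l$ $(1\le l\le N-1)$, and let $\Gamma_0^+$ be the set of non-zero combinations with non-negative coefficients. The magnetic charge $m:\Gamma_0\to\IZ^N$ and the central charge $Z:\Gamma_0\to\IC$ are given by
\begin{equation}\label{eq:Z}
\begin{gathered}
m(a_l)=-m(b_l)=\ve_l-\ve_{l+1},\\
Z(a_l)=W_l-W_{l+1}-2\pi\ii\,n_l\Delta_l,\qquad Z(a_l+b_l)=2\pi\ii\,\Delta_l .
\end{gathered}
\end{equation}
We denote by $\mathcal H$ the set of all homomorphisms $\Gamma_0\to\IC$ which send every $a_l$ and $b_l$ to the open upper half-plane.
\end{defi}

Since $\Im Z(a_l)=t_l\Delta_l+O(r)$, the central charge of a weak coupling point lies in $\mathcal H$. For other values of $(w,x)$ it is defined by analytic continuation.

\subsection{Mellin--Barnes integrals and Stokes bases}

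Solutions of \eqref{eq:GKZ} are labelled by the equivariant $K$-group
\[
\mathcal K=\IZ[z_1^{\pm1},\dots,z_N^{\pm1}][L^{\pm1}]\Big/\prod_{k=1}^N(L-z_k)
\]
of $\CP^{N-1}$. This is done as in \cite{TV}, where the ratios $w_k/\hbar$ are kept fixed; here they tend to infinity. For $\varphi\in\mathcal K$ we substitute $z_k=\ee^{2\pi\ii w_k/\hbar}$ and put
\begin{equation}\label{eq:MB}
I[\varphi]=\frac1{2\pi\ii}\int\varphi(\ee^{2\pi\ii s})\,x^{s}\prod_{k=1}^N\Gamma\Bigl(\frac{w_k}\hbar-s\Bigr)\hbar^{\,w_k/\hbar-s}\,ds .
\end{equation}
The contour is a clockwise loop from $+\infty$ around all the poles, and $\hbar$ lies on the universal cover of $\IC^*$. Consider the classes
\begin{equation}\label{eq:bases}
\varphi_i=\Bigl(\frac L{z_i}\Bigr)^{n_i}\prod_{k<i}\Bigl(1-\frac{z_k}L\Bigr),\qquad
\chi_i=\Bigl(\frac L{z_i}\Bigr)^{\lfloor i/2\rfloor}\prod_{k>i}\Bigl(1-\frac L{z_k}\Bigr).
\end{equation}
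Each family is a basis of $\mathcal K$ over $\IZ[z^{\pm1}]$. Indeed, the exponents of $L$ fill nested intervals of $1,\dots,N$ integers, and the extreme coefficients are units.

\begin{prop}\label{prop:stokes}
Near a weak coupling point there are non-vanishing holomorphic functions $C_i(x)$ with the following property. Put $\Psi_i=\hbar^{(N-1)/2}C_i(x)\,\ee^{W_i/\hbar}$. Then, as $\hbar\to0$ and locally uniformly in $x$,
\[
\frac{I[\varphi_i]}{\Psi_i}\to1\quad\text{for } |\arg\hbar|\le\frac\pi2,
\qquad
\frac{I[\chi_i]}{\Psi_i}\to1\quad\text{for } |\arg\hbar-\pi|\le\frac\pi2 .
\]
No other function $I[\varphi]$ with $\varphi\in\mathcal K$ has one of these properties.
\end{prop}

The proof is given in Appendix \ref{app:asymp}. We now introduce variables $y_i$, which stand for $\ee^{-W_i/\hbar}$, and regard the $y_i$ and $z_k$ as independent.

\begin{defi}
The total Stokes matrix $S$ is defined by
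\[
(y_1\chi_1,\dots,y_N\chi_N)=(y_1\varphi_1,\dots,y_N\varphi_N)\,S .
\]
\end{defi}

We embed the group ring of $\Gamma_0$ in $\IZ[y^{\pm1},z^{\pm1}]$ by
\begin{equation}\label{eq:embed}
X^{a_l}=-\frac{y_l}{y_{l+1}}\Bigl(\frac{z_{l+1}}{z_l}\Bigr)^{n_l},\qquad X^{a_l+b_l}=-\frac{z_l}{z_{l+1}} .
\end{equation}
By \eqref{eq:Z}, the monomial $X^\eta$ stands for $\pm\ee^{-Z(\eta)/\hbar}$.

\subsection{Computation of the total Stokes matrix}\label{ss:word}

Let $(i_1,\dots,i_M)$, $M=\binom N2$, be the word made of $N$ layers which consist alternately of all even and of all odd elements of $\{1,\dots,N-1\}$, beginning with the even ones. It is a reduced word for the longest element of the symmetric group \cite[Ch.~V, \S6, Ex.~2]{Bou}.

We read the word from left to right. Start with the permutation $\tau=\mathrm{id}$ and the signed monomials $A_l=X^{a_l}$, $B_l=X^{b_l}$. The letter $i$ exchanges $\tau(i)$ with $\tau(i+1)$ and acts by
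\begin{equation}\label{eq:AB}
\begin{aligned}
A_{i-1}'&=-A_{i-1}A_i, & A_i'&=-A_i^{-1}, & A_{i+1}'&=A_iA_{i+1},\\
B_{i-1}'&=B_{i-1}B_i, & B_i'&=-B_i^{-1}, & B_{i+1}'&=-B_iB_{i+1}.
\end{aligned}
\end{equation}
The other monomials are unchanged, and formulas with an index out of range are omitted. Let $j_p,k_p,A^{(p)},B^{(p)}$ be the values of $\tau(i_p),\tau(i_p+1),A_{i_p},B_{i_p}$ just before the $p$-th letter acts. Since the word is reduced, $j_p<k_p$. The exponents in \eqref{eq:AB} transform like simple roots, so
\begin{equation}\label{eq:roots}
A^{(p)}=\pm X^{a_{j_p}+\dots+a_{k_p-1}},\qquad B^{(p)}=\pm X^{b_{j_p}+\dots+b_{k_p-1}} .
\end{equation}

\begin{prop}\label{prop:product}
Let $E_{jk}$ be the matrix units. With factors ordered from left to right,
\[
S=\prod_{p=1}^M\bigl(1+B^{(p)}E_{j_pk_p}\bigr)\bigl(1+A^{(p)}E_{k_pj_p}\bigr).
\]
\end{prop}

\begin{proof}
In this proof the letter $i$ also increases $n_i$ by one. At each stage define
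\begin{gather*}
\nu_l=y_{\tau(l)}\prod_{\substack{k<l\\ \tau(k)>\tau(l)}}\Bigl(-\frac{z_{\tau(l)}}{z_{\tau(k)}}\Bigr),\qquad
\Phi_l=\nu_l\Bigl(\frac L{z_{\tau(l)}}\Bigr)^{n_l}\prod_{k<l}\Bigl(1-\frac{z_{\tau(k)}}L\Bigr),\\
A_l=-\frac{\nu_l}{\nu_{l+1}}\Bigl(\frac{z_{\tau(l+1)}}{z_{\tau(l)}}\Bigr)^{n_l},\qquad
B_l=-\frac{z_{\tau(l)}}{z_{\tau(l+1)}}\,A_l^{-1}.
\end{gather*}
Initially $\Phi_l=y_l\varphi_l$, and $A_l,B_l$ are as in \eqref{eq:embed}. The class $\Phi_N$ does not depend on $n_N$, because it is annihilated by $L-z_{\tau(N)}$.

After $q$ layers we have $n_l=\lfloor(l-1+q)/2\rfloor$ for $l<N$. Hence, just before a letter $i$ acts,
\begin{equation}\label{eq:peak}
n_{i-1}=n_i\quad(\text{if }i>1),\qquad n_{i+1}=n_i+1\quad(\text{if }i<N-1).
\end{equation}
For $i=N-1$ we may assume the second equality as well. Put $u=z_{\tau(i)}$ and $v=z_{\tau(i+1)}$. Since $\tau(i)<\tau(i+1)$, the letter gives $\nu_i'=\nu_{i+1}$ and $\nu_{i+1}'=-\nu_iu/v$, and it fixes the other $\nu_l$ and $\Phi_l$. Substituting this and \eqref{eq:peak} into the definitions gives \eqref{eq:AB}, and also
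\[
\Phi_{i+1}=B_i\Bigl(\frac Lu-1\Bigr)\Phi_i,\qquad
\Phi_i'=B_i\,\frac Lu\,\Phi_i,\qquad
\Phi_{i+1}'=\Bigl(1-\frac Lv\Bigr)\Phi_i .
\]
As $A_iB_i=-u/v$, it follows that
\[
\Phi_i'=\Phi_{i+1}+B_i\Phi_i,\qquad \Phi_{i+1}'=\Phi_i+A_i\Phi_i' .
\]
Form the row vector which has $\Phi_l$ in position $\tau(l)$. We have shown that the $p$-th letter multiplies this vector on the right by the $p$-th factor of the product.

At the end $\tau(l)=N+1-l=:j$, and for $l<N$ we have $n_l-(l-1)=\lfloor j/2\rfloor$. Since $(-z_j/z_k)(1-z_k/L)=(z_j/L)(1-L/z_k)$, we obtain $\Phi_l=y_j\chi_j$ for all $l$.
\end{proof}

\subsection{Two-dimensional BPS indices}

Consider the graded Lie algebra
\[
\mathfrak h=\bigoplus_{\eta\in\Gamma_0}\mathfrak h_\eta,\qquad
\mathfrak h_\eta=\operatorname{span}_\IQ\{X^\eta E_{ji}\mid m(\eta)=\ve_i-\ve_j\},
\]
where $i=j$ is allowed. By Proposition \ref{prop:product} and \eqref{eq:roots}, $S$ belongs to the pro-nilpotent group $\exp\prod_{\eta\in\Gamma_0^+}\mathfrak h_\eta$.

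Given $Z\in\mathcal H$, an element of such a group is uniquely a product over the rays $\ell$ of the upper half-plane, in which the logarithm of the factor at $\ell$ involves only degrees $\eta$ with $Z(\eta)\in\ell$. This holds for any Lie algebra graded by $\Gamma_0^+$, by induction on the degree. We always order the rays from left to right by increasing argument. We call $Z$ {\em generic} if classes on the same ray are proportional.

\begin{defi}[cf.\ \cite{CV,GMN}]\label{def:2d}
The two-dimensional BPS spectrum at $Z\in\mathcal H$ is the factorization $S=\prod_\ell S_\ell$. Suppose that $Z$ is generic, and let $\eta$ be the primitive class on $\ell$. The BPS indices are defined by
\begin{align*}
S_\ell&=1+\mu(\eta)X^\eta E_{ji} &&\text{if } m(\eta)=\ve_i-\ve_j\ne0,\\
S_\ell&=\sum_{i=1}^N E_{ii}\prod_{n\ge1}(1-z^{n\eta})^{\omega_i(n\eta)} &&\text{if } m(\eta)=0 .
\end{align*}
In the second case $\eta=\sum_lc_l(a_l+b_l)$, and $z^\eta$ denotes $\prod_l(z_l/z_{l+1})^{c_l}$.
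\end{defi}

\section{BPS quiver and the four-dimensional spectrum}\label{sec:4d}

\subsection{The quiver at the baryonic root}

At a weak coupling point, the dyons whose magnetic charge is $\pm(\ve_l-\ve_{l+1})$ form towers. The classes $a_l$ and $b_l$ are the members of these towers which lie in the upper half-plane and are closest to its boundary. Together with the massless quarks they are the nodes of the BPS quiver. Put $\Gamma=\Gamma_0\oplus\bigoplus_{j=1}^N\IZ e_j$, and extend $m$ and $Z$ by zero on the $e_j$.

\begin{defi}\label{def:type}
Let $d\in\{0,1\}^{N-2}$. A basis $(a_l,b_l,e_j)$ of a lattice with a skew form is of type $d$ if the vectors $\delta_l=a_l+b_l+e_{l+1}$ lie in the kernel of the form, and
\[
\langle a_l,e_l\rangle=1,\qquad\langle a_l,e_{l+1}\rangle=-1,\qquad\langle a_l,a_{l+1}\rangle=d_l,
\]
while all other pairs among the $a_l$ and $e_j$ are orthogonal. We give $\Gamma$ the form for which its basis has type $d_l=n_{l+1}-n_l$. The BPS quiver $Q$ has this basis as vertex set, with $\max(\langle\gamma,\gamma'\rangle,0)$ arrows from $\gamma$ to $\gamma'$.
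\end{defi}

Thus $\langle\gamma,e_j\rangle=m_j(\gamma)$ for all $\gamma\in\Gamma$. The arrows for a basis of type $d$ are
\begin{equation}\label{eq:arrows}
a_l\to b_l\to e_{l+1}\to a_l,\qquad a_l\to e_l\to b_l,\qquad
\begin{cases}b_{l+1}\to a_l\to a_{l+1}&(d_l=1),\\ b_{l+1}\to b_l\to a_{l+1}&(d_l=0).\end{cases}
\end{equation}

\begin{remark}
The $\delta_l$ are flavour charges. The form is the Dirac pairing $m\cdot q'-m'\cdot q$ for the electric charges
\[
q(e_j)=\ve_j,\qquad q(\delta_l)=0,\qquad q(a_l)=\frac{t_l}{2\pi}(\ve_l-\ve_{l+1})-\frac14(\ve_l+\ve_{l+1}),
\]
whose dependence on $\vartheta$ is the Witten effect. In Appendix \ref{app:mut} we check that $Q$ is mutation equivalent to the usual quiver \cite{ACCERV} of $SU(N)$ gauge theory with $N$ flavours.
\end{remark}

\subsection{DT transformation and BPS indices}

Let $\mathfrak g$ be the group algebra $\IQ[\Gamma]$ with the Poisson bracket $[X^\gamma,X^{\gamma'}]=\langle\gamma',\gamma\rangle X^{\gamma+\gamma'}$. Let $\Gamma^+$ be the set of non-zero non-negative combinations of the nodes. The quadratic refinement $\sg:\Gamma\to\{\pm1\}$ is determined by
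\[
\sg(\gamma+\gamma')=(-1)^{\langle\gamma,\gamma'\rangle}\sg(\gamma)\sg(\gamma'),\qquad \sg=-1\text{ on the nodes}.
\]
For $\gamma\in\Gamma^+$ put
\[
K_\gamma=\exp\Bigl(-\sum_{n\ge1}\frac{(\sg(\gamma)X^\gamma)^n}{n^2}\Bigr)\in\exp\prod_{\gamma'\in\Gamma^+}\IQ X^{\gamma'} .
\]
Its adjoint action is $X^{\gamma'}\mapsto X^{\gamma'}(1-\sg(\gamma)X^\gamma)^{\langle\gamma',\gamma\rangle}$. If $\langle\gamma,\gamma'\rangle=1$ and $\sg(\gamma)=\sg(\gamma')=-1$, the pentagon identity \cite{KS} reads
\begin{equation}\label{eq:pentagon}
K_{\gamma'}K_\gamma=K_\gamma K_{\gamma+\gamma'}K_{\gamma'} .
\end{equation}

The {\em green mutation} of a basis of $\Gamma$ at a member $\gamma\in\Gamma^+$ replaces $\gamma$ by $-\gamma$, and every other member $\beta$ by $\beta+\max(\langle\gamma,\beta\rangle,0)\gamma$. It preserves the condition that $\sg=-1$ on the basis. Starting from the nodes of $Q$, every vector obtained by green mutations lies in $\Gamma^+$ or in $-\Gamma^+$; this is the sign coherence of $c$-vectors \cite{DWZ}. A {\em maximal green sequence} is a sequence of green mutations after which all members lie in $-\Gamma^+$. We use the following result in its classical limit.

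\begin{thm}[\cite{Kel,Nag}]\label{thm:keller}
If a maximal green sequence of $Q$ mutates successively at $\gamma_1,\dots,\gamma_n$, then the product $\mathbf A=K_{\gamma_1}\cdots K_{\gamma_n}$ does not depend on the sequence. It is the DT transformation of $Q$ with a non-degenerate potential.
\end{thm}

\begin{defi}[cf.\ \cite{KS}]\label{def:4d}
Let $Z\in\mathcal H$. Perturb $Z$ generically, subject to the $Z(e_j)$ being small negative real numbers, and define $\Omega(\gamma)$ by $\mathbf A=\prod_\gamma K_\gamma^{\Omega(\gamma)}$, ordered by increasing argument. Here one works modulo any fixed degree and takes the perturbation correspondingly small. Collecting the factors whose unperturbed central charges lie on the same ray $\ell$ gives
\begin{equation}\label{eq:A0}
\mathbf A=\mathbf A_0\,K_{e_1}\cdots K_{e_N},\qquad \mathbf A_0=\prod_\ell\mathbf A_\ell .
\end{equation}
The four-dimensional BPS spectrum at $Z$ is the family $(\mathbf A_\ell)$.
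\end{defi}

By uniqueness of the factorization, the elements $\mathbf A_\ell$ do not depend on the perturbation.

\subsection{A maximal green sequence}

Mutation sequences which follow a Coxeter element are familiar from \cite{CNV,Kel}. The feature of the sequence below is that the massless quarks reappear as nodes after every second mutation.

\begin{lemm}\label{lem:move}
Let $(a_l,b_l,e_j)$ be a basis of type $d$. Suppose that $d_{i-1}=0$ if $i>1$, and that $d_i=1$ if $i<N-1$. Then the mutation rule can be applied successively at
\begin{equation}\label{eq:four}
b_i,\qquad b_i+e_{i+1},\qquad a_i,\qquad a_i+e_i .
\end{equation}
The result is the basis with $e_i'=e_{i+1}$, $e_{i+1}'=e_i$ and
\begin{equation}\label{eq:ab}
\begin{aligned}
a_{i-1}'&=a_{i-1}+a_i+e_i, & a_i'&=-a_i-e_i, & a_{i+1}'&=a_{i+1}+a_i,\\
b_{i-1}'&=b_{i-1}+b_i, & b_i'&=-b_i-e_{i+1}, & b_{i+1}'&=b_{i+1}+b_i+e_{i+1},
\end{aligned}
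\end{equation}
the other members being unchanged. Its type is obtained from $d$ by setting $d_{i-1}'=1$ and $d_i'=0$.
\end{lemm}

\begin{proof}
Write $a=a_i$, $b=b_i$, $e=e_i$ and $f=e_{i+1}$. Using \eqref{eq:arrows}, we list at each step the members $\beta$ with $\langle\gamma,\beta\rangle>0$. In every case this pairing equals $1$.
\[
\begin{array}{c|l}
\gamma&\text{members which change, besides }\gamma\mapsto-\gamma\\ \hline
b& f\mapsto b+f,\qquad b_{i-1}\mapsto b_{i-1}+b\\
b+f& -b\mapsto f,\qquad b_{i+1}\mapsto b_{i+1}+b+f\\
a& e\mapsto a+e,\qquad a_{i+1}\mapsto a_{i+1}+a\\
a+e& -a\mapsto e,\qquad a_{i-1}\mapsto a_{i-1}+a+e
\end{array}
\]
This gives \eqref{eq:ab}. The vectors $\delta_i'=-\delta_i$ and $\delta_{i\pm1}'=\delta_{i\pm1}+\delta_i$ lie in the kernel. The pairings of the $a_l'$ with the $e_j'$ are the required ones, because the $a_l$ transform like simple roots modulo the $e_j$. Finally,
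\[
\langle a_{i-1}',a_i'\rangle=1,\qquad\langle a_i',a_{i+1}'\rangle=0,\qquad\langle a_{i-1}',a_{i+1}'\rangle=0,
\]
and the vectors $a_l$ with $|l-i|\ge2$ are orthogonal to $a$ and $e$.
\end{proof}

By \eqref{eq:peak}, Lemma \ref{lem:move} can be applied along the word of Section \ref{ss:word}. Let $a^{(p)},b^{(p)}$ be the vectors $a_{i_p},b_{i_p}$ just before the $p$-th letter acts. At that moment the quarks in positions $i_p$ and $i_p+1$ are $e_{j_p}$ and $e_{k_p}$.

\begin{prop}\label{prop:DT}
The massive part of the DT transformation is
\[
\mathbf A_0=\prod_{p=1}^M\bigl(K_{b^{(p)}}K_{b^{(p)}+e_{k_p}}\bigr)\bigl(K_{a^{(p)}}K_{a^{(p)}+e_{j_p}}\bigr).
\]
\end{prop}

\begin{proof}
Modulo the $e_j$, the vectors $a^{(p)}$ and $b^{(p)}$ are the exponents in \eqref{eq:roots}, which lie in $\Gamma_0^+$. By sign coherence, all the mutations \eqref{eq:four} are therefore green. The word represents the longest element, so at the end all $a_l$ and $b_l$ lie in $-\Gamma_0^+$ modulo the $e_j$.

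Now mutate at $e_1,\dots,e_N$, which are mutually orthogonal. This negates them and changes the other members only modulo the $e_j$. By sign coherence all members are then in $-\Gamma^+$. Theorem \ref{thm:keller} and \eqref{eq:A0} give the formula.
\end{proof}

\section{Stokes matrices as linearized DT transformations}\label{sec:lin}

In this section we prove Theorem \ref{thm:intro}.

\subsection{Linearization at the massless locus}

Write $X_j=X^{e_j}$ and $h_j=1+X_j$. Let $\mathfrak m=(h_1,\dots,h_N)$ be the ideal of the point $X_1=\dots=X_N=-1$ in $\IQ[X_1^{\pm1},\dots,X_N^{\pm1}]$. We regard $\mathfrak g$ as graded by $\Gamma_0$. For $\eta,\eta'\in\Gamma_0$ and Laurent polynomials $f,g$ in the $X_j$,
\begin{equation}\label{eq:bracket}
[X^\eta f,X^{\eta'}g]=X^{\eta+\eta'}\Bigl(\langle\eta',\eta\rangle fg+\sum_{j=1}^NX_j\bigl(m_j(\eta')\,g\,\partial_jf-m_j(\eta)\,f\,\partial_jg\bigr)\Bigr),
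\end{equation}
where $\partial_j=\partial/\partial X_j$.

\begin{defi}
Let $\greg_\eta$ consist of the elements $X^\eta f$ such that $f\in\mathfrak m$ and $f$ is divisible by $\prod_jh_j^{\max(m_j(\eta),0)}$. Put $\greg=\bigoplus_\eta\greg_\eta$. The linearization $\rho:\greg\to\mathfrak h$ is
\[
\rho(X^\eta f)=\sum_{(i,j):\ m(\eta)=\ve_i-\ve_j}(\partial_if)(-1,\dots,-1)\,X^\eta E_{ji}.
\]
\end{defi}

\begin{lemm}\label{lem:rho}
The space $\greg$ is a Lie subalgebra of $\mathfrak g$, and $\rho$ is a homomorphism of graded Lie algebras.
\end{lemm}

\begin{proof}
If $f,g\in\mathfrak m$, the bracketed expression in \eqref{eq:bracket} lies in $\mathfrak m$. To check divisibility, fix $j$ and put
\[
c=m_j(\eta),\qquad c'=m_j(\eta'),\qquad p=\max(c,0),\qquad p'=\max(c',0).
\]
Write $f=h_j^pf_0$ and $g=h_j^{p'}g_0$. Modulo $h_j^{p+p'}$, the expression equals
\[
(c'p-cp')\,X_j\,h_j^{p+p'-1}f_0g_0 .
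\]
This vanishes unless $cc'<0$, and in that case $p+p'-1\ge\max(c+c',0)$. Hence $\greg$ is a subalgebra.

By \eqref{eq:bracket}, the elements with $f\in\mathfrak m^2$ form an ideal of $\greg$, and $\rho$ vanishes on it. Since $\sum_jm_j(\eta)=0$, this ideal contains $\greg_\eta$ unless $m(\eta)=\ve_i-\ve_j$ for some $i,j$. The quotient therefore has the basis $X^\eta h_i$ with $m(\eta)=\ve_i-\ve_j$, where $i=j$ is allowed, and $\rho(X^\eta h_i)=X^\eta E_{ji}$. If also $m(\eta')=\ve_k-\ve_l$, then in the quotient
\[
[X^\eta h_i,X^{\eta'}h_k]=X^{\eta+\eta'}\bigl(m_k(\eta)h_i-m_i(\eta')h_k\bigr)=X^{\eta+\eta'}(\delta_{il}h_k-\delta_{jk}h_i).
\]
This agrees with $[E_{ji},E_{lk}]=\delta_{il}E_{jk}-\delta_{jk}E_{li}$.
\end{proof}

We use the same letter $\rho$ for the induced homomorphism on the group $G^{\mathrm{reg}}=\exp\prod_{\eta\in\Gamma_0^+}\greg_\eta$. The next lemma says that a pair of hypermultiplets linearizes to one kink.

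\begin{lemm}\label{lem:doublet}
Let $\gamma\in\Gamma^+$ satisfy $\sg(\gamma)=-1$ and $m(\gamma)=\ve_i-\ve_j\ne0$. Then $K_\gamma K_{\gamma+e_i}\in G^{\mathrm{reg}}$, and
\[
\rho(K_\gamma K_{\gamma+e_i})=1+X^\gamma\big|_{X_1=\dots=X_N=-1}\,E_{ji}.
\]
\end{lemm}

\begin{proof}
We have $\langle\gamma,e_i\rangle=1$. By \eqref{eq:pentagon},
\[
K_\gamma K_{\gamma+e_i}=K_{e_i}K_\gamma K_{e_i}^{-1}=\exp\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2}X^{n\gamma}h_i^n .
\]
All terms lie in $\greg$, and $\rho$ annihilates those with $n\ge2$.
\end{proof}

\subsection{Comparison of the two spectra}

\begin{thm}\label{thm:main}
We have $\mathbf A_0\in G^{\mathrm{reg}}$ and $\rho(\mathbf A_0)=S$. For every $Z\in\mathcal H$ and every ray $\ell$, we have $\mathbf A_\ell\in G^{\mathrm{reg}}$ and $\rho(\mathbf A_\ell)=S_\ell$.
\end{thm}

\begin{proof}
Setting every $X_j$ equal to $-1$ turns the recursion \eqref{eq:ab} into the recursion \eqref{eq:AB}, signs included. Hence $X^{a^{(p)}}$ and $X^{b^{(p)}}$ specialize to $A^{(p)}$ and $B^{(p)}$. Moreover $m(a^{(p)})=-m(b^{(p)})=\ve_{j_p}-\ve_{k_p}$. By Lemma \ref{lem:doublet}, $\rho$ maps the product in Proposition \ref{prop:DT} to the product in Proposition \ref{prop:product}, factor by factor.

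Now factor $\mathbf A_0$ over the rays inside $G^{\mathrm{reg}}$. By uniqueness, the factors are the $\mathbf A_\ell$. Since $\rho$ preserves degrees, their images form the factorization of $S$.
\end{proof}

\begin{cor}\label{cor:indices}
For generic $Z\in\mathcal H$ the formulas \eqref{eq:mu} and \eqref{eq:omega} hold, and their sums are finite.
\end{cor}

\begin{proof}
We use the identity
\[
\sg(\eta+k\cdot e)X^{\eta+k\cdot e}=(-1)^{k\cdot m(\eta)}\,\sg(\eta)X^\eta\prod_l(-X_l)^{k_l},
\]
and the fact that $\partial_i\prod_l(-X_l)^{k_l}$ takes the value $-k_i$ at $(-1,\dots,-1)$.

Suppose that $m(\eta)=\ve_i-\ve_j\ne0$. Then $\eta$ is primitive. The component of degree $\eta$ of $\log\mathbf A_\ell$ is
\[
-\sum_k\Omega(\eta+k\cdot e)\,\sg(\eta+k\cdot e)X^{\eta+k\cdot e}.
\]
It lies in $\greg_\eta$, so the sum is finite. Applying $\rho$ gives \eqref{eq:mu}.

Suppose instead that the classes on $\ell$ have $m=0$. Their lifts are mutually orthogonal, so $\log\mathbf A_\ell=\sum_\gamma\Omega(\gamma)\log K_\gamma$. By induction on the degree, each class has only finitely many lifts with $\Omega\ne0$. We have $\sg(a_l+b_l)=-1$, and hence $\sg(\eta)X^\eta=z^\eta$ by \eqref{eq:embed}. The term $\gamma=\eta+k\cdot e$ therefore contributes
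\[
k_i\,\Omega(\gamma)\sum_{n\ge1}\frac{z^{n\eta}}n=-k_i\,\Omega(\gamma)\log(1-z^\eta)
\]
to the $i$-th diagonal entry of $\log S_\ell$. This is \eqref{eq:omega}.
\end{proof}

\begin{exam}
For $N=2$ we have
\[
\mathbf A_0=K_{b_1}K_{b_1+e_2}K_{a_1}K_{a_1+e_1},\qquad
S=\begin{pmatrix}1-z_1/z_2&X^{b_1}\\ X^{a_1}&1\end{pmatrix}.
\]
Up to normalization, $S$ is the matrix found by exact WKB analysis in \cite[\S6]{FIMS}. At weak coupling the class $\eta=a_1+b_1$ lifts to the quarks $\eta$ and $\eta+e_1+e_2$, with $\Omega=1$, and to the $W$-boson $\eta+e_1$, with $\Omega=-2$. Formula \eqref{eq:omega} gives $(\omega_1,\omega_2)=(1,-1)$, in agreement with the Gauss decomposition of $S$.
\end{exam}

\subsection{Continuation by wall-crossing}

Outside $\mathcal H$ the spectra are defined by continuation. We recall the notions of \cite[\S2]{KS}. Stability data on a graded Lie algebra consist of a central charge and a factor for each ray, satisfying the support property. The latter says that $\|\eta\|\le C|Z(\eta)|$ for all degrees which occur. A family is continuous if this bound is locally uniform, and if the ordered product over a narrow sector is locally constant in each degree whenever no factor lies on the boundary of the sector. A path of central charges has at most one continuous lift with a given starting point.

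We label rays by their argument $\theta$. The factors outside the upper half-plane are those of the antiparticles. In two dimensions the rule is
\[
S_{\theta+\pi}=\kappa(S_\theta),\qquad \kappa(X^\eta E_{ji})=-X^{-\eta}E_{ij}.
\]
In four dimensions antiparticles are obtained by $X^\gamma\mapsto X^{-\gamma}$. To keep the massless quarks in last position, as in \eqref{eq:A0}, we must also conjugate by $K_{e_1}\cdots K_{e_N}$. Thus
\[
\mathbf A_{\theta+\pi}=\tilde\kappa(\mathbf A_\theta),\qquad
\tilde\kappa(X^\eta f)=X^{-\eta}f(X_1^{-1},\dots,X_N^{-1})\prod_jh_j^{-m_j(\eta)},
\]
where now $\theta\in\IR$. The map $\tilde\kappa$ preserves $\greg$, and wall-crossing only multiplies and refactorizes. So the four-dimensional continuation takes place in $\greg$.

\begin{cor}\label{cor:cont}
Consider a path of central charges starting in $\mathcal H$. Let $(\mathbf A_\theta)$ be a continuous family along it which starts at the four-dimensional spectrum. Then the two-dimensional spectrum can be continued along the same path, and $S_\theta=\rho(\mathbf A_\theta)$ at every point.
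\end{cor}

\begin{proof}
If $m(\eta)=\ve_i-\ve_j$, then $\tilde\kappa(X^\eta h_i)=X^{-\eta}X_i^{-1}h_j$, which $\rho$ sends to $-X^{-\eta}E_{ij}$. Moreover $\tilde\kappa$ preserves the ideal defined by $f\in\mathfrak m^2$. Hence $\rho\tilde\kappa=\kappa\rho$.

A graded homomorphism preserves the support property and products over sectors. So $(\rho(\mathbf A_\theta))$ is a continuous family of stability data on $\mathfrak h$. It starts at the two-dimensional spectrum by Theorem \ref{thm:main}, and the continuous lift is unique.
\end{proof}

\section{A hypermultiplet without two-dimensional partner}\label{sec:counter}

In this section $N=3$. Then $n_1=n_2=0$, and $Q$ has an arrow $b_1\to a_2$. The class $b_1+a_2$ has magnetic charge $(-1,2,-1)$.

\begin{thm}\label{thm:counter}
There is a non-empty open set of parameters $(w,x)$, joined to a weak coupling point by a path along which $Z\in\mathcal H$, on which $\Omega(b_1+a_2)=1$. Outside a countable union of proper real analytic subsets, no class $\eta$ with $\mathfrak h_\eta\ne0$ satisfies $|Z(\eta)|=|Z(b_1+a_2)|$.
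\end{thm}

\begin{proof}
The word of Section \ref{ss:word} is $(2,1,2)$, and \eqref{eq:ab} gives $a^{(1)}=a_2$ and $b^{(3)}=b_1$. Divide out the monomials which involve a node other than $b_1$ and $a_2$. By Proposition \ref{prop:DT}, $\mathbf A$ becomes
\[
K_{a_2}K_{b_1}=K_{b_1}K_{b_1+a_2}K_{a_2}.
\]
Hence $\Omega(b_1+a_2)=1$ whenever $Z\in\mathcal H$ and
\begin{equation}\label{eq:order}
\arg Z(b_1)<\arg Z(a_2).
\end{equation}

Take $w=(-1,0,1)$, so that $R(\sigma)=\sigma-\sigma^3$, and put $x_c=2/(3\sqrt3)$. The roots $\sigma_j$ are holomorphic for $|x|<x_c$, and \eqref{eq:W} is valid there. For $0<x<x_c$ they are real, with $\sigma_1<\sigma_2<\sigma_3$, and the integral in \eqref{eq:W} is real. Therefore
\[
\Im Z(a_1)=\Im Z(b_1)=\pi,\qquad\Im Z(a_2)=2\pi,\qquad\Im Z(b_2)=0 .
\]
Next, $\Re W_j$ is the value at $\sigma_j$ of
\[
\sigma\log x+\sum_k(w_k-\sigma)\bigl(\log|w_k-\sigma|-1\bigr),
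\]
because both have the same derivative in $x$ and their difference tends to $0$ as $x\to0$. It follows that
\[
\Re Z(a_l)=-\Re Z(b_l)=\int_{\sigma_l}^{\sigma_{l+1}}\log\Bigl|\frac{R(\sigma)}x\Bigr|\,d\sigma .
\]
As $x\to x_c$, we have $\sigma_1\to-2/\sqrt3$ and $\sigma_2,\sigma_3\to1/\sqrt3$. Between these two points $|R|\le x_c$, with equality only at finitely many points. So $\Re Z(b_1)$ has a positive limit, while $Z(a_2)\to2\pi\ii$. Thus \eqref{eq:order} holds at some $x_1\in(0,x_c)$.

It remains to move $Z(b_2)$ off the real axis. For $x=r\ee^{\ii\vartheta}$ we have
\[
\frac{\partial}{\partial\vartheta}\Im Z(b_l)=-\frac{\partial}{\partial\vartheta}\Im Z(a_l)=\Re(\sigma_{l+1}-\sigma_l).
\]
The right-hand side is bounded and positive for $0\le r\le x_1$ and small $\vartheta$. So for a small fixed $\vartheta>0$, the whole segment $0<r\le x_1$ has $Z\in\mathcal H$, and \eqref{eq:order} holds at its end. This segment starts at weak coupling, and all the conditions are open in $(w,x)$.

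For the last assertion, suppose that $|Z(\eta)|=|Z(b_1+a_2)|$ on an open set. The two holomorphic functions are then proportional. We have $x\,\partial_xZ(\eta)=\sum_jm_j(\eta)\sigma_j$. Continuing to $x=0$ with $w$ variable, we see that $m(\eta)$ is a non-zero multiple of $(-1,2,-1)$. Hence $\mathfrak h_\eta=0$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:stokes}}\label{app:asymp}

We first find the asymptotics near the imaginary $\hbar$-axis from power series in $x$, and then fill in the remaining sectors by the Phragm\'en--Lindel\"of principle.

For $\hbar\notin\IR$ the poles in \eqref{eq:MB} are simple, and the residue theorem gives
\begin{equation}\label{eq:res}
I[\varphi]=\sum_{j=1}^N\varphi(z_j)F_j,\qquad
F_j=x^{w_j/\hbar}J_j\prod_{k\ne j}\Gamma\Bigl(\frac{w_k-w_j}\hbar\Bigr)\hbar^{(w_k-w_j)/\hbar},
\end{equation}
where
\[
J_j=\sum_{n\ge0}\frac{x^n}{\prod_{p=1}^nR(w_j+p\hbar)} .
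\]
Each $x^{w_j/\hbar}J_j$ solves \eqref{eq:GKZ}.

\subsection{Asymptotics of the series}

\begin{lemm}\label{lem:J}
There are functions $g_j$, holomorphic in a disc around $x=0$, such that
\[
J_j=\exp\Bigl(\frac1\hbar\int_0^x(\sigma_j(x')-w_j)\frac{dx'}{x'}+g_j(x)+O(\hbar)\Bigr)
\]
uniformly on this disc, as $\hbar\to0$ in the double sector $|\Im\hbar|\ge|\Re\hbar|$.
\end{lemm}

\begin{proof}
Put $D=\hbar x\,d/dx$, and define $Y_1,\dots,Y_N$ by $D^l\psi=\sum_kw_k^lY_k$ for $0\le l<N$. Then \eqref{eq:GKZ} becomes
\[
DY=(\operatorname{diag}(w)+xT)Y
\]
with a constant matrix $T$. The eigenvalues of $\operatorname{diag}(w)+xT$ are the $\sigma_k(x)$. Substituting $Y=Y_jv$ with $v_j=1$, we get $D\log Y_j=w_j+x(Tv)_j$ and
\begin{equation}\label{eq:riccati}
(D+w_j-w_k)v_k=x\bigl((Tv)_k-v_k(Tv)_j\bigr)\qquad(k\ne j).
\end{equation}

In the double sector, including $\hbar=0$, we have $|n\hbar+w_j-w_k|\ge|w_j-w_k|/\sqrt2$ for all $n\ge0$. So $(D+w_j-w_k)^{-1}$ is uniformly bounded on the Banach algebra of power series with norm $\sum_n|c_n|r_1^n$. For small $r_1$, equation \eqref{eq:riccati} is then the fixed point equation of a uniform contraction of the ball $\sum_{k\ne j}\|v_k\|\le\frac12$.

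Let $v^{(0)}$ be the solution for $\hbar=0$. It is an eigenvector, so $w_j+x(Tv^{(0)})_j=\sigma_j$. After shrinking $r_1$, the linearization of \eqref{eq:riccati} determines $v^{(1)}$ such that $v^{(0)}+\hbar v^{(1)}$ solves \eqref{eq:riccati} up to $O(\hbar^2)$ in norm. By the contraction property, $v=v^{(0)}+\hbar v^{(1)}+O(\hbar^2)$. The solution with leading term $x^{w_j/\hbar}$ is unique, so
\[
J_j=\Bigl(\sum_kv_k\Bigr)\exp\Bigl(\frac1\hbar\int_0^x(Tv)_j\,dx'\Bigr),
\]
and the lemma follows.
\end{proof}

Stirling's formula gives
\[
\Gamma(u/\hbar)\hbar^{u/\hbar}\sim\sqrt{2\pi\hbar/u}\;\ee^{u(\log u-1)/\hbar},
\]
with the branch for which $|\arg u-\arg\hbar|<\pi$. Put $C_j=\ee^{g_j}\prod_{k\ne j}\sqrt{2\pi/(w_k-w_j)}$, with the branches used in \eqref{eq:W}. Then
\begin{equation}\label{eq:F}
\frac{F_j}{\Psi_j}\sim
\begin{cases}
\prod_{k<j}(-z_j/z_k)&\text{for }|\arg\hbar+\frac\pi2|\le\frac\pi4,\\[2pt]
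1&\text{for }|\arg\hbar-\frac\pi2|\le\frac\pi4,\\[2pt]
\prod_{k>j}(-z_k/z_j)&\text{for }|\arg\hbar-\frac{3\pi}2|\le\frac\pi4 .
\end{cases}
\end{equation}
For $j<k$, the ratio $z_j/z_k$ tends to $0$ in the middle sector and to $\infty$ in the other two.

\subsection{The sectors next to the imaginary axis}

Consider $\varphi_i$. Only the terms $j\ge i$ occur in \eqref{eq:res}. By \eqref{eq:F}, the term $j=i$ is asymptotic to $\Psi_i$ for $\frac\pi4\le\pm\arg\hbar\le\frac\pi2$. A term $j>i$ is $O(\Psi_i\,\ee^{-U^\pm/\hbar})$ in these two sectors, where
\[
U^+=W_i-W_j-2\pi\ii\,n_i(w_j-w_i),\qquad U^-=U^+-2\pi\ii\sum_{k=i}^{j-1}(w_j-w_k).
\]
By \eqref{eq:dW} we have $\Re U^\pm>0$ and, up to $O(r)$,
\[
\Im U^+=\sum_{l=i}^{j-1}\Delta_l\bigl(t_i+\pi(l-i)\bigr),\qquad
\Im U^-=-\sum_{l=i}^{j-1}\Delta_l\bigl(2\pi-t_i+\pi(l-i)\bigr).
\]
Since $0<t_i<2\pi$, we have $\pm\Im U^\pm>0$ for small $r$. So these terms are exponentially smaller than $\Psi_i$.

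Now consider $\chi_i$, in the sectors $\frac\pi2\le\arg\hbar\le\frac{3\pi}4$ and $\frac{5\pi}4\le\arg\hbar\le\frac{3\pi}2$, which we label $+$ and $-$. Only the terms $j\le i$ occur, and the term $j=i$ is asymptotic to $\Psi_i$. Note that $\lfloor i/2\rfloor=n_{i-1}+1$. A term $j<i$ is $O(\Psi_i\,\ee^{-V^\pm/\hbar})$, where
\[
V^+=W_i-W_j+2\pi\ii\,(n_{i-1}+1)(w_i-w_j),\qquad V^-=V^+-2\pi\ii\sum_{k=j+1}^{i}(w_k-w_j).
\]
Here $\Re V^\pm<0$ and, up to $O(r)$,
\begin{align*}
\Im V^+&=\sum_{l=j}^{i-1}\Delta_l\bigl(2\pi-t_{i-1}+\pi(i-1-l)\bigr),\\
\Im V^-&=-\sum_{l=j}^{i-1}\Delta_l\bigl(t_{i-1}+\pi(i-1-l)\bigr).
\end{align*}
Again these terms are exponentially smaller than $\Psi_i$.

\subsection{The remaining sectors}

Let $\arg\hbar$ be bounded and put $H=2+\max_k|w_k/\hbar|$. In \eqref{eq:MB} take as contour the boundary of the half-strip $\Re s\ge-H$, $|\Im s|\le H$. On this contour each $\zeta_k=w_k/\hbar-s$ has distance at least $1$ from the negative real axis. By Stirling's formula, the logarithm of the modulus of the integrand is at most
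\[
\sum_k\Re\zeta_k\,\log|\hbar\zeta_k|+O(H+|s|).
\]
If $C$ is a large constant, this is $O(H\log H)$ for $\Re s\le CH$, and at most $-|s|$ for $\Re s\ge CH$. Hence $I[\varphi]$ is holomorphic in $\hbar$ and bounded by $\exp O(|\hbar|^{-3/2})$.

The sectors $|\arg\hbar|\le\frac\pi4$ and $|\arg\hbar-\pi|\le\frac\pi4$ have opening $\frac\pi2$. The ratios $I[\varphi_i]/\Psi_i$ and $I[\chi_i]/\Psi_i$ tend to $1$ on their respective edges, and they have order less than $2$ in $1/\hbar$. By the Phragm\'en--Lindel\"of principle they tend to $1$ throughout. All estimates are locally uniform in $x$.

\subsection{Uniqueness}

Suppose that $I[\varphi]=o(\Psi_i)$ for $|\arg\hbar|\le\frac\pi2$, locally uniformly in $x$. Write $\varphi=\sum_jf_j(z)\varphi_j$. Cauchy's estimates give
\[
D^lI[\varphi_j]=(\sigma_j^l+o(1))\Psi_j,\qquad D^lI[\varphi]=o(\Psi_i).
\]
Inverting a Vandermonde matrix, we find that $f_j\,\ee^{(W_j-W_i)/\hbar}\to0$.

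This function is a finite sum $\sum_\lambda c_\lambda\ee^{\lambda/\hbar}$ in which the exponents $\lambda$ have distinct imaginary parts. Such a sum tends to zero on both rays $\arg\hbar=\pm\frac\pi2$ only if it vanishes identically. Hence $I[\varphi]=0$. The same argument applies to the other half-plane. \qed

\section{Comparison with the usual BPS quiver}\label{app:mut}

The usual quiver \cite{ACCERV} of $SU(N)$ gauge theory with $N$ flavours has double arrows $a_l\Rightarrow b_l$, {\em standard links} $b_l\to a_{l+1}$ and $b_{l+1}\to a_l$, and $N$ {\em flavour vertices} $f'$ with arrows $b_{N-1}\to f'\to a_{N-1}$.

\begin{prop}
The quiver $Q$ is mutation equivalent to the usual quiver.
\end{prop}

\begin{proof}
View $d$ as an orientation of the Dynkin diagram $A_{N-1}$. The move of Lemma \ref{lem:move} turns a source into a sink, and such moves connect all orientations of a tree. So we may assume that $d=(1,\dots,1)$.

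Say that a vertex $f$ {\em sits in block $l$} if the following three conditions hold.
\begin{itemize}
\item The arrows among $a_l,b_l,f$ are $a_l\to b_l$ and $a_l\to f\to b_l$.
\item If $l>1$, the arrows to block $l-1$ are $b_{l-1}\to f\to a_{l-1}$ and $b_l\to a_{l-1}\to a_l$.
\item To the right of block $l$ there are only double arrows, standard links and flavour vertices.
\end{itemize}
In this situation mutate at $a_l$ and then at $b_l$, and rename $(f,a_l,b_l)$ as $(a_l,b_l,f)$.

The first mutation cancels the arrows $b_l\to a_{l-1}$ and $f\to a_{l-1}$. After the second, the new block $l$ is a double arrow, joined to block $l-1$ by a standard link, and we have $b_l\to f\to a_l$. If $l<N-1$, the remaining new arrows are $a_{l+1}\to f\to b_{l+1}$ and $b_{l+1}\to a_l\to a_{l+1}$, and the double arrow of block $l+1$ becomes single. Thus $f$ sits in block $l+1$. If $l=N-1$, the old flavour vertices remain flavour vertices, and $f$ becomes one more.

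By \eqref{eq:arrows}, $e_N$ is a flavour vertex and $e_{N-1}$ sits in block $N-1$. Once the vertex sitting in block $l$ has been moved to the end in this way, $e_{l-1}$ sits in block $l-1$. After doing this for $l=N-1,\dots,1$ we reach the usual quiver.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCERV} M.~Alim, S.~Cecotti, C.~C\'ordova, S.~Espahbodi, A.~Rastogi and C.~Vafa, \emph{$\mathcal N=2$ quantum field theories and their BPS quivers}, Adv. Theor. Math. Phys. \textbf{18} (2014), 27--127.

\bibitem{BSY1} P.~A.~Bolokhov, M.~Shifman and A.~Yung, \emph{BPS spectrum of supersymmetric $CP(N-1)$ theory with $Z_N$ twisted masses}, Phys. Rev. D \textbf{84} (2011), 085004.

\bibitem{BSY2} P.~A.~Bolokhov, M.~Shifman and A.~Yung, \emph{2D-4D correspondence: towers of kinks versus towers of monopoles in $\mathcal N=2$ theories}, arXiv:1202.5612.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

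\bibitem{CNV} S.~Cecotti, A.~Neitzke and C.~Vafa, \emph{R-twisting and 4d/2d correspondences}, arXiv:1006.3435.

\bibitem{CV} S.~Cecotti and C.~Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. \textbf{158} (1993), 569--644.

\bibitem{CGS} C.~C\'ordova, D.~Gaiotto and S.-H.~Shao, \emph{Surface defect indices and 2d-4d BPS states}, JHEP \textbf{12} (2017), 078.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem{Dor} N.~Dorey, \emph{The BPS spectra of two-dimensional supersymmetric gauge theories with twisted mass terms}, JHEP \textbf{11} (1998), 005.

\bibitem{DHT} N.~Dorey, T.~J.~Hollowood and D.~Tong, \emph{The BPS spectra of gauge theories in two and four dimensions}, JHEP \textbf{05} (1999), 006.

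\bibitem{DP} N.~Dorey and K.~Petunin, \emph{On the BPS spectrum at the root of the Higgs branch}, arXiv:1202.5595.

\bibitem{FIMS} H.~Fuji, K.~Iwaki, M.~Manabe and I.~Satake, \emph{Reconstructing GKZ via topological recursion}, arXiv:1708.09365.

\bibitem{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, \emph{Wall-crossing in coupled 2d-4d systems}, arXiv:1103.2598.

\bibitem{Giv} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), 613--663.

\bibitem{HH} A.~Hanany and K.~Hori, \emph{Branes and $N=2$ theories in two dimensions}, Nucl. Phys. B \textbf{513} (1998), 119--174.

\bibitem{HT} A.~Hanany and D.~Tong, \emph{Vortex strings and four-dimensional gauge dynamics}, JHEP \textbf{04} (2004), 066.

\bibitem{Kel} B.~Keller, \emph{On cluster theory and quantum dilogarithm identities}, in: Representations of algebras and related topics, Eur. Math. Soc., 2011, 85--116.

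\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{LY} S.~Lee and P.~Yi, \emph{A study of wall-crossing: flavored kinks in $D=2$ QED}, JHEP \textbf{03} (2010), 055.

\bibitem{Nag} K.~Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. \textbf{162} (2013), 1313--1367.

\bibitem{SY} M.~Shifman and A.~Yung, \emph{Non-Abelian string junctions as confined monopoles}, Phys. Rev. D \textbf{70} (2004), 045004.

\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Equivariant quantum differential equation, Stokes bases, and $K$-theory for a projective space}, Eur. J. Math. \textbf{7} (2021), 706--788.

\end{thebibliography}

\end{document}
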